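\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Multi-stripe steady states of the driven lattice gas model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The low temperature evolution of the two-dimensional driven lattice gas in a saturating field is analyzed rigorously on an $L_x\times L_y$ lattice. Its multi-stripe states are usually regarded as transients whose lifetime diverges with the length $L_y$ along the field. It is shown that they belong to the {\em steady state} of the finite lattice, and the states which survive as $\beta\to\infty$ are classified. The outcome depends on the distance $r$ from the particle number to the nearest multiple of $L_y$. For $r=0$ every arrangement of perfect stripes of width at least two retains a positive probability. For $r>0$ a sufficiently wide lattice has at least $r$ stripes with probability $1-O(e^{-\beta})$. At half filling with odd $L_x>2L_y$, a single stripe therefore breaks up into at least $L_y/2$ stripes. Splitting and merging are found to have the same activation energy, equal to $4$, $2$ or $1$ according to the filling and the shape of the lattice.
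\end{abstract}

\maketitle

\section{Introduction}

The low temperature state of a finite system in thermal equilibrium is found by minimizing its energy. Driven diffusive systems obey no such rule. Their steady states carry a current, and the weight of a configuration depends on the routes by which it is entered and left. Even the shape of the ordered state can then be hard to establish, especially when the relaxation towards it is slow.

A well known example is the lattice gas of Katz, Lebowitz and Spohn \cite{KLS,SZ}. In this model $N$ particles move on a periodic $L_x\times L_y$ lattice, with occupation numbers $n_i=0,1$ and energy ${\cal H}=-\sum_{\langle ij\rangle}n_in_j$. A particle hops to a vacant neighboring site at the rate
\begin{equation}
W=\min\{1,\exp(-\beta\Delta{\cal H}-E\Delta y)\}, \label{rate}
\end{equation}
where $\Delta{\cal H}$ is the change in energy and $\Delta y=0,\pm1$ is the vertical displacement. We consider a saturating field, $3\beta\le E\le\infty$. This includes the value $E=\infty$ commonly used in simulations.

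After a quench the particles gather into stripes parallel to the field, and the fate of these stripes has been debated. Zia, Shaw and Schmittmann \cite{ZSS} conjectured that large square lattices order into a multi-stripe, or ``stringy'', state. In simulations with anisotropic couplings they saw a single stripe break up at intermediate temperatures, although at lower temperatures their finite systems settled into one stripe. Levine, Kafri and Mukamel \cite{LKM} gave a kinetic explanation for the persistence of many stripes. They argued, with numerical support, that the mean width grows as
\begin{equation}
\ell(t)\sim(t/L_y)^{1/3}. \label{lkm}
\end{equation}
In this picture a multi-stripe state is stable only for $L_y\to\infty$, and a finite lattice ends in a single stripe after a time of order $L_x^3L_y$. Hurtado {\em et al.} \cite{HMGA} added an early $t^{1/4}$ regime, and concluded that the single stripe is the only stable state. Analytical results on the ordered state are available when the hops along the field are infinitely fast \cite{BS,KLSZ}, and at low temperature in the absence of a field \cite{Kim}.

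In this paper we prove that at low temperature multi-stripe states are stable in a stronger sense than that of Ref.~\cite{LKM}: they persist for $t\to\infty$ on a finite lattice. Let $m$ be the number of stripes of particles, and let $r$ be the distance from $N$ to the nearest multiple of $L_y$. Taking $\beta$ large at fixed lattice size, and making no approximation in (\ref{rate}), we obtain the following.

\noindent($1$) The states which keep a positive probability as $\beta\to\infty$ are identified. For $r=0$ they are all the arrangements of perfect stripes of width at least two. For $r>0$ and a wide enough lattice they all have $m\ge r$. At half filling with odd $L_x$ the condition on the lattice is $L_x>2L_y$. In that case, for any initial state and any time $t\gg e^\beta$, one has
\begin{equation}
m\ge L_y/2,\qquad \ell\le L_x/L_y \label{half}
\end{equation}
with probability close to one.

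\noindent($2$) The mean time needed to pass between any two surviving stripe patterns is of order $e^{\Delta\beta}$, with $\Delta=4$, $2$ or $1$. The exponent is the same whether $m$ increases or decreases.

We also add splitting to the effective stripe dynamics which underlies (\ref{lkm}). For that simplified model an exact sum rule shows that any positive splitting rate makes $m$ proportional to $L_x$.

Section II treats the processes which need no activation. Section III identifies the traps in which the system is caught at later times. The steady state and the transition times are derived in Section IV, and the sum rule in Section V. Section VI discusses the scope of the results.

\section{The stripe formation stage}

We first reduce the dynamics to a one-dimensional rule. We then use the rule to show that a small local disturbance can rearrange the whole system without further activation.

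Throughout the paper $L\equiv L_y$ and $\epsilon=e^{-\beta}$. We assume that
\begin{equation}
L\ge5,\qquad \min(N,\,L_xL-N)>\max(L_x,\,2L), \label{assume}
\end{equation}
which at half filling just means $L_x,L_y\ge5$. The letters $c$ and $C$ denote positive constants which depend only on $L_x$, $L_y$ and $N$, and which may change from line to line. All estimates hold for sufficiently small $\epsilon$.

Let $a_x$ be the number of particles in column $x$, and call $a=(a_1,\dots,a_{L_x})$ the {\em profile}. A column is {\em partial} if $1\le a_x\le L-1$, and {\em intermediate} if $2\le a_x\le L-2$. Since $\Delta{\cal H}\le3$, every hop along the field has rate one. These hops connect any two configurations with the same profile, because the totally asymmetric exclusion process on a ring is irreducible.

The profile changes by {\em moves}, in which one particle passes to an adjacent column. Consider four successive columns, read in either direction, with occupations $(u,p,q,v)$, and a hop from the second to the third. Each vacancy among the three other neighbors of the initial site lowers $\Delta{\cal H}$ by one from its maximal value $3$. So does each particle among the three other neighbors of the final site. The largest reduction allowed by the profile is the {\em score}
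\begin{equation}
s=[u<L]+\min(L-p,2)+\min(q,2)+[v>0], \label{score}
\end{equation}
where $[\,\cdot\,]$ is one if the condition holds and zero otherwise. This value is attained, since the four columns can be arranged independently. The {\em cost} of the move is $\max(3-s,0)$, and a move of zero cost is called {\em free}. The rule (\ref{score}) is symmetric under the exchange of particles and vacancies.

Costs control the dynamics in two ways. First, moves of cost at least $k$ occur at a total rate of at most $C\epsilon^k$. Second, if a path of moves of total cost $k$ leads from $a$ to $a'$, then from every configuration with profile $a$
\begin{equation}
\Pr\{a(t=1)=a'\}\ge c\,\epsilon^k. \label{path}
\end{equation}
Indeed, before each move one can insert the hops along the field which produce the best arrangement. The probability that exactly the resulting sequence of hops occurs in unit time is at least a constant times the product of their rates. The profile is not itself a Markov process, but all our estimates are uniform over the configurations with a given profile. They can therefore be combined by the Markov property of the lattice gas.

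A profile is called {\em resting} if every free path which starts from it can be continued by free moves back to it. The profiles reached in this way form its {\em class}. They are all resting, and no free move leaves the class. Since the number of profiles is finite, a free path leads from any profile to a resting one.

As an example, let runs of at least two full columns alternate with runs of at least two empty ones, with at most one partial column between successive runs. Every move then has $s\le2$. Such a profile is {\em frozen}, in the sense that it allows no free move at all. By (\ref{assume}) at least one frozen profile exists.

We now determine how far free moves can lead. A filling of a block of consecutive columns is called {\em level} if its occupations differ by at most one. In the next two statements all moves are made inside the block, and they are free whatever the other columns contain.

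\medskip
\noindent(A) {\em Let a block of $k$ columns hold $n$ particles, with $k\le n\le k(L-1)$. From any level filling, every filling with $n$ particles can be reached by free moves.}
\medskip

By (\ref{score}), a move between two partial columns is free unless $p=L-1$ and $q=1$. This has two consequences. Adjacent partial columns with occupations $j$ and $j+1$ can be swapped freely. Also, two adjacent columns $(i,j)$ with $j\ge i+2$ are obtained by a free move from $(i+1,j-1)$, which has a smaller value of $\sum a_x^2$.

We work backwards from the desired filling. If two adjacent columns differ by two or more, we step back as just described. If there is no such pair and the filling is not level, it contains a stretch $j-1,j,\dots,j,j+1$ or its mirror image. The value $j$ and at least one of $j\pm1$ are partial. Swaps, which are reversible, thus bring $j-1$ and $j+1$ together, and we can again step back. Since $\sum a_x^2$ decreases, we arrive at a level filling. All level fillings consist of partial columns and are connected by swaps, which proves (A).

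Define a {\em seed} to be a pair of adjacent partial columns of which at least one is intermediate.

\medskip
\noindent(B) {\em Let a block of $k$ columns hold $n$ particles, with $k<n<k(L-1)$. If it contains a seed, every filling with $n$ particles can be reached by free moves.}
\medskip

The two columns of the seed can be leveled freely, and their total $\sigma$ satisfies $3\le\sigma\le2L-3$. We call a level pair with a total in this range a {\em carrier}. Its occupations $p\le q$ obey $1\le p\le L-2$ and $2\le q\le L-1$.

We first show that a carrier and an adjacent column, with any occupation $w$, can be leveled together. Suppose that $w\ge p+2$. After a swap if necessary, the three columns read $(p,q,w)$. The move from the third to the second has $s\ge\min(q,2)+[p>0]=3$, and gives $(p,q+1,w-1)$. If $q+1=p+2$, we also move a particle from the second column to the first. This move has
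\[
s\ge1+\min(L-p-2,2)+\min(p,2)\ge3 .
\]
Now either all three occupations equal $L-1$, or the first two columns again form a carrier. The case $w\le q-2$ follows by exchanging particles and vacancies. Each such step lowers $\sum a_x^2$, so the procedure ends with three level columns.

Their total lies between $3$ and $3L-3$. By (A) they can be rearranged into a column $w'$ followed by a carrier of total $\sigma'$, for any allowed values with $w'+\sigma'=w+\sigma$. Thus the carrier can pass through a column in either direction, and may either leave it unchanged or exchange particles with it.

By traveling back and forth the carrier can transfer a particle between any two of the other columns. It takes before it gives if $\sigma<2L-3$, and gives before it takes otherwise. Hence all fillings which contain a carrier are connected by free moves. Since $k<n<k(L-1)$, one of them is a level filling of the whole block. Applying (A) to it proves (B).

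By (\ref{assume}) the block may be the whole lattice. Thus {\em from a profile with a seed, free moves lead to every profile}. Since they lead in particular to a frozen one, a resting profile has no seed.

Statement (B) also shows how a stripe splits. In the block $(L,L,L,L,0,0,0,0)$ two successive moves across the middle cost $3$ and $1$, and produce the seed $(L-2,2)$. Free moves then lead to $(L,L,0,0,L,L,0,0)$. Only bonds which touch the block need to be controlled, so this happens in unit time with probability at least $c\epsilon^4$, where $c$ now depends on $L_y$ alone. The rearrangement raises the energy by $L_y$, and yet its activation energy is at most $4$.

\section{The trapping stage}

On the time scale $1/\epsilon$ moves of unit cost come into play. We show that they can always produce a seed, unless the system falls into one of a simple family of traps.

Call a column {\em dense} if $a_x>L/2$ and {\em dilute} otherwise. The {\em pattern} of a profile specifies which columns are dense. A {\em stripe} is a maximal run of columns of one kind, and $m$ is the number of dense stripes. A {\em defect} is a particle in a dilute stripe or a vacancy in a dense one. To each stripe we assign
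\begin{equation}
\mbox{load}=\mbox{number of defects}+[\,\mbox{width}=1\,].
\end{equation}
A profile with stripes of both kinds is called {\em quiet} if the loads of any two adjacent stripes add up to at most one. It is called {\em flat} if all loads vanish, so that it consists of perfect stripes of width at least two. A {\em trap} is the set of profiles which share the pattern and the loads of a given quiet profile.

Quiet profiles exist if and only if
\begin{equation}
2\,|N-QL|\le\min(Q,\,L_x-Q) \label{cond}
\end{equation}
for some integer $Q$. To see this, take a quiet profile with $Q$ dense columns, and put $n=|N-QL|$. There are at least $n$ defects of one kind, and they lie in different stripes. Each of these stripes has width at least two, and so does its right neighbor. This gives (\ref{cond}). Since $n\ge r$, it also shows that
\begin{equation}
m\ge r\quad\mbox{in every quiet profile}. \label{mr}
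\end{equation}
Conversely, let (\ref{cond}) hold with $n>0$. One can then form $n$ stripes of each kind, all of width at least two, and place one defect in each stripe of the appropriate kind. If $n=0$, a single perfect stripe is quiet. Flat profiles exist exactly when $r=0$.

A move across an interface from the dense side to the dilute side {\em creates} two defects. The opposite move {\em annihilates} two. For a creation, the first two terms in (\ref{score}) will be called the {\em share} of the dense stripe, and the last two the share of the dilute stripe. A share never exceeds the load of its stripe.

\medskip
\noindent(C) {\em If every stripe has at most two defects, a creation with $s\ge1$ produces a seed, either at once or after one further free move.}
\medskip

Here $p\ge L-2$ and $q\le2$. Since $L\ge5$, the resulting pair $(p-1,q+1)$ is a seed unless $(p,q)=(L,0)$. In that case $s\ge1$ means that $u<L$ or $v>0$. Repeating the move is then free, and gives the seed $(L-2,2)$.

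The properties of the traps now follow. In a quiet profile annihilation is impossible and every creation has $s\le1$. Hence every move which leaves a trap costs at least $2$. If the profile is not flat, it has a stripe of width one or a defect. A defect in an interior column of a stripe moves freely in both directions, so it can be brought to an interface. In either case a creation with $s=1$ is available, and by (C) a path of cost $2$ leads to a seed. From a flat profile every move costs $3$, and two creations at the same interface give a seed at a total cost of $4$.

In a quiet profile, a defect in an end column of a stripe of width three or more can leave that column only at unit cost. In a stripe of width two it moves freely between the two columns. A quiet profile is therefore resting exactly when all its defects lie in end columns.

Call a path {\em admissible} if each of its moves either is free, or has unit cost and starts from a resting profile. Moving the defects one at a time gives an admissible path from any profile of a trap to any resting profile of the same trap. The next statement shows that there are no other traps on this time scale.

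\medskip
\noindent(D) {\em From every profile an admissible path leads to a profile which is quiet or has a seed.}
\medskip

Call a profile accessible if an admissible path leads to it, and suppose that no accessible profile has a seed. We are free to replace the initial profile by any accessible one. The argument has three steps.

({\em a}) {\em An accessible resting profile has no intermediate column.} Let $p$ be the occupation of such a column. Its neighbors are full or empty, as there is no seed. If $p\ge3$ and a neighbor is empty, a move of cost at most one gives the seed $(p-1,1)$. If $p\le L-3$ and a neighbor is full, such a move gives the seed $(L-1,p+1)$. Since $L\ge5$, this leaves only $(0,2,0)$ and $(L,L-2,L)$.

In the first case the free moves $(0,2,0)\to(0,1,1)\to(0,0,2)$ give another accessible resting profile, so the next column must be empty too. Continuing around the lattice gives $N=2$, contrary to (\ref{assume}). The second case is symmetric.

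({\em b}) {\em One may assume that no admissible path crosses an interface.} Start from an accessible resting profile. By step ({\em a}) and (\ref{assume}) it has stripes of both kinds, and each column has at most one defect. No stripe has three defects. Otherwise the middle one of three successive defects could be moved freely onto the next, contradicting step ({\em a}). By (C) an admissible path then contains no creation, and so it preserves the pattern.

Now restart from an accessible profile with the smallest number of defects. Admissible paths then contain no annihilation either, so they preserve all loads. Two facts follow.

\noindent(P1) In an accessible profile the two columns at an interface never both contain defects, since annihilation would be free.

\noindent(P2) In an accessible resting profile every creation has $s\le1$, since otherwise it would be admissible.

({\em c}) {\em The loads of adjacent stripes add up to at most one.} Fix an interface. We construct an accessible resting profile in which both shares at this interface equal the corresponding loads.

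For a stripe of width one the share always equals the load. The same holds for a stripe of width two with at most one defect. A stripe of width two with two defects has share $2$ at one of its interfaces, which (P2) excludes.

For a wider stripe, say a dilute one, start from an accessible resting profile. By (P2) its far end column has at most one defect. If there is one, move it inwards, at a cost of at most one. Then bring all the defects of the stripe, if there are any, to the near end column by free moves. By (P1) the dense column facing them is full as long as they stay there. The only possible move inside the stripe then has the form $(L,q,0,0)$, and it is not free. We can therefore follow free moves to a resting profile without disturbing this stripe. If the other stripe is also wider than two, we repeat the construction in it, which again leaves the first one unchanged.

In the final profile the score of a creation at the interface is the sum of the two loads. By (P2) this sum is at most one. The interface was arbitrary and the loads are preserved, so the profile is quiet. This proves (D).

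\section{The steady state}

We can now state the main result. For $\epsilon>0$ the process is irreducible, and has a unique steady state $\pi$. Define a set of profiles ${\cal D}$ and two exponents $(\delta,\Delta)$ as follows.

\medskip
\noindent($i$) If $r=0$, then ${\cal D}$ consists of the flat profiles, and $(\delta,\Delta)=(2,4)$.

\noindent($ii$) If $r>0$ and (\ref{cond}) has a solution, then ${\cal D}$ consists of the quiet profiles with all defects in end columns, and $(\delta,\Delta)=(1,2)$.

\noindent($iii$) If (\ref{cond}) has no solution, then ${\cal D}$ consists of all resting profiles, and $(\delta,\Delta)=(0,1)$.

\medskip
\noindent{\bf Theorem.} {\em Assume (\ref{assume}) and $3\beta\le E\le\infty$, and let $\beta$ be sufficiently large. For every initial configuration and every $t\ge0$,
\begin{equation}
\Pr\{a(t)\notin{\cal D}\}\le C\left[\epsilon+\exp(-c\,\epsilon^\delta t)\right]. \label{conc}
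\end{equation}
In particular $\pi({\cal D})\ge1-C\epsilon$. Moreover,
\begin{equation}
\pi(a)\ge c\quad\mbox{for every } a\in{\cal D}. \label{weight}
\end{equation}
If $a,a'\in{\cal D}$ have different patterns, the mean time $\tau$ needed to reach $a'$ from $a$ obeys
\begin{equation}
c\,e^{\Delta\beta}\le\tau\le C\,e^{\Delta\beta}. \label{time}
\end{equation}}

The proof follows the usual separation of time scales for chains with exponentially small rates \cite{FW}. It needs only two elementary estimates, which we derive first.

\medskip
\noindent(E) {\em Let every move which leaves a set of profiles $B$ cost at least $k$. Suppose that from each profile of $B$ a path of cost at most $j$ leads to $a'$, where $j\ge k$. Then, starting in $B$, the process visits $a'$ by the time $n=\lceil\epsilon^{-k}\rceil$ with probability $P\ge c\,\epsilon^{j-k}$.}
\medskip

Let $z_i$ be the probability that by time $i$ the process has neither left $B$ nor visited $a'$, and put $Z=z_0+\dots+z_{n-1}$. By (\ref{path}), $P\ge c\epsilon^jZ$. The probability of leaving $B$ by time $n$ without having visited $a'$ is at most $C\epsilon^kZ$. Also $z_n\le Z/n\le\epsilon^kZ$. Adding the three possibilities gives
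\[
1\le P+(C+1)\epsilon^kZ\le P\left[1+(C+1)\epsilon^{k-j}/c\right],
\]
which proves (E).

\medskip
\noindent(F) {\em Suppose that from every configuration a set of profiles $G$ is visited within a time $T=C\epsilon^{-k}$ with probability at least $c$. If every move which leaves $G$ costs at least $k+1$, then (\ref{conc}) holds with ${\cal D}$ and $\delta$ replaced by $G$ and $k$.}
\medskip

Let $f(t)=\Pr\{a(t)\notin G\}$. To be outside $G$ at time $t+T$, the process must either avoid $G$ throughout $[t,t+T]$ or leave it during that interval. Thus $f(t+T)\le(1-c)f(t)+C\epsilon$, and iteration gives (F).

{\em Approach to ${\cal D}$.} By (\ref{path}), statement (F) applies to the set of resting profiles with $k=0$. This gives (\ref{conc}) in case ($iii$).

Next consider an admissible path. We use (\ref{path}) for each of its free moves. For each move of unit cost we use (E), with $j=k=1$ and with $B$ the class from which the move starts. The end of the path is thus visited within a time $C/\epsilon$ with probability at least $c$. By (D) and (B), if quiet profiles exist then an admissible path leads to one of them from any profile. Hence (F) applies to the quiet profiles with $k=1$. Combined with the bound for resting profiles, this gives (\ref{conc}) in case ($ii$).

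From a trap which is not flat, a path of cost $2$ leads to a seed, and hence to any chosen profile. By (E) with $j=k=2$, that profile is visited within a time $C\epsilon^{-2}$ with probability at least $c$. In case ($i$) we choose it to be flat. Then (F) applies to the flat profiles with $k=2$, which completes the proof of (\ref{conc}).

{\em Upper bound on the transition time.} Fix any profile $a'$. In case ($iii$) there is no quiet profile, so by (D) and (B) an admissible path leads to $a'$ from everywhere. In case ($ii$) no trap is flat, and the preceding paragraph applies. In both cases $a'$ is visited within a time $C\epsilon^{-\Delta}$ with probability at least $c$.

In case ($i$) we first reach a flat profile, and then use (E) with $k=3$ and $j=4$. Thus $a'$ is visited within a time $C\epsilon^{-3}$ with probability at least $c\epsilon$. Repeating these attempts shows, in all three cases, that the mean time to reach $a'$ from any configuration is at most $C\epsilon^{-\Delta}$.

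{\em Lower bound on the transition time.} To each $a\in{\cal D}$ we attach a set $B_a\ni a$ of profiles with the same pattern. We show that, starting from $a$,
\begin{equation}
\Pr\{B_a\mbox{ is left by time }t\}\le C\epsilon^\Delta t. \label{stay}
\end{equation}

In case ($iii$) let $B_a$ be the class of $a$, for which (\ref{stay}) is immediate. The pattern is constant on a class. Indeed, a column which changes its kind is intermediate both before and after the move, and the other column involved is partial either before or after it. Such a move therefore starts or ends at a profile with a seed, which is not resting.

In case ($ii$) let $B_a$ be the trap of $a$. Again (\ref{stay}) is immediate.

In case ($i$) let $B_a=\{a\}\cup B'$, where $B'$ consists of the profiles obtained from $a$ by placing one defect in each of two adjacent stripes. The process enters $B'$ from $a$ at a rate of at most $C\epsilon^3$. It leaves $B'$ either by an annihilation, which restores $a$, or by a second creation. We need to show that the latter has probability at most $C\epsilon$.

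No profile of $B'$ is quiet or has a seed. By (D) an admissible path leads out of $B'$ from each of them, so a stay in $B'$ has mean duration at most $C/\epsilon$. A creation costs at least $2$, except on the subset $B''$ in which both defects are within two columns of the same interface. There it can cost $1$.

On $B''$, however, a defect in the second column moves freely to the first, since the last column in (\ref{score}) then lies across the interface. The two defects can then annihilate freely. By (\ref{path}), the mean time spent in $B''$ during one stay in $B'$ is therefore at most $C$. The probability of a second creation is at most
\[
C\epsilon^2\,(C/\epsilon)+C\epsilon\,C=O(\epsilon).
\]
This proves (\ref{stay}), and with it (\ref{time}).

{\em Weights.} From any configuration, $a\in{\cal D}$ is reached by a time $T=C\epsilon^{-\Delta}$ with probability at least $1/2$. By (\ref{stay}), with probability at least $1/2$ the process then stays in $B_a$ for a time $c\epsilon^{-\Delta}\le T$. In the steady state the mean time spent in $B_a$ during $[0,2T]$ equals $2T\pi(B_a)$. Hence $\pi(B_a)\ge c$.

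In case ($i$) the set $B'$ has weight $O(\epsilon)$ by (\ref{conc}), so (\ref{weight}) follows. In case ($iii$) free paths lead to $a$ from all of its class, and (\ref{path}) gives $\pi(a)\ge c\,\pi(B_a)$. In case ($ii$) admissible paths lead to $a$ from all of $B_a$. Starting in $B_a$, with probability at least $c$ the process thus reaches $a$ within a time $C/\epsilon$ and remains in its class for a time $c/\epsilon$. The same time average shows that this class has weight at least $c$, and we conclude as in case ($iii$). This completes the proof.

Let us apply the theorem to some standard geometries. At half filling with even $L_x$ one has $r=0$. All arrangements of perfect stripes of width at least two then have weights of order one, and the system passes among them on the time scale $e^{4\beta}$. For $L_x\ge8$ the probability of a single stripe stays bounded away from one as $\beta\to\infty$.

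At half filling with odd $L_x$ and even $L_y$ one has $r=L_y/2$. The best choice in (\ref{cond}) is $Q=(L_x\pm1)/2$, so the condition becomes $L_x>2L_y$. Above this aspect ratio, Eqs.~(\ref{mr}) and (\ref{conc}) give (\ref{half}), with $\ell=L_x/2m$. Below it case ($iii$) applies, and the single stripe keeps a positive weight.

For $L_x=2L_y+1$ the counting which led to (\ref{cond}) leaves only one possibility: one stripe has width three and all the others have width two. The $2L_x$ patterns of this type are related by symmetries of the model, so each has limiting probability $1/(2L_x)$.

Finally, consider an $L\times L$ lattice with even $L$ and $N=L^2/2\pm r$. Case ($ii$) holds for $1\le r\le L/4$. For $L\ge8$, adding just two particles to the half filled square lattice reduces the probability of a single stripe to $O(e^{-\beta})$.

\section{Coarsening in wide systems}

The prefactor of the splitting rate may be very small, and one may ask whether such a rare process can affect a wide system. We answer this within the effective description which leads to (\ref{lkm}). The calculation is exact for the model defined below, which is not derived from (\ref{rate}).

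Take a ring of $L_x$ columns, half of them full and half empty. Transferring the content of one column across a stripe displaces that stripe by one step. Accordingly, let each stripe of width $\ell$, of either kind, step to the left and to the right at a rate $D/\ell$ each. This is the domain diffusion model of Refs.~\cite{CKS,BK}, and the argument of Ref.~\cite{LKM} corresponds to $D\propto1/L_y$. As the simplest form of splitting, let the two columns at each interface also be exchanged at a rate $\lambda>0$.

Define heights by $h_x-h_{x-1}=+1$ for a full column and $-1$ for an empty one, normalized so that $\sum_xh_x=0$. We follow the evolution of $F=\sum_xh_x^2$. Related weak norms of the density are used to bound coarsening rates \cite{KO}. If $h$ is changed by $\pm2$ on a set $I$ of $\ell$ sites and the normalization is restored, $F$ changes by
\[
\pm4\sum_{x\in I}h_x+4\ell\,(1-\ell/L_x).
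\]

Consider a full stripe occupying the columns $x+1,\dots,x+\ell$. A step to the right lowers $h$ by $2$ on these sites. A step to the left raises it by $2$ on $x,\dots,x+\ell-1$. Since $h_{x+\ell}-h_x=\ell$, the two changes of $F$ add up to $4\ell-8\ell^2/L_x$. The same holds for an empty stripe. Multiplying by $D/\ell$ and summing over the $2m$ stripes gives $8D(m-1)$.

An exchange lowers a local maximum of $h$ by $2$, or raises a local minimum by $2$. The sum of the maxima exceeds the sum of the minima by $L_x/2$. Altogether,
\begin{equation}
\frac{d\langle F\rangle}{dt}=8D\,(\langle m\rangle-1)
+8\lambda\left(1-\frac1{L_x}\right)\langle m\rangle-2\lambda L_x .
\end{equation}
In the steady state the left side vanishes, and
\begin{equation}
\langle m\rangle=\frac{D+\lambda L_x/4}{D+\lambda\,(1-1/L_x)} .
\end{equation}
Thus any positive $\lambda$ gives a number of stripes proportional to $L_x$. For $L_x\to\infty$ the mean width $L_x/2\langle m\rangle$ tends to $2(1+D/\lambda)$, which cuts off the growth law (\ref{lkm}).

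\section{Discussion}

The low temperature steady state of the lattice gas in a saturating field has been classified for all lattices and fillings which obey (\ref{assume}). The field rearranges each column regardless of the energy, so a seed can lead to any profile without activation. The steady state is then selected by lifetimes alone, an instance of the general mechanism described in Ref.~\cite{MNO}. Two defects in the same stripe can meet and start a rearrangement with activation energy $1$, whereas an isolated defect needs $2$. The $r$ defects imposed by the particle number are therefore driven into different stripes, and the system forms enough stripes to hold them.

The stability of multi-stripe states, which in Ref.~\cite{LKM} required $L_y\to\infty$, thus holds at low temperature on finite lattices as well. The expectation that a finite system must end in a single stripe \cite{LKM,HMGA} fails in this regime. In case ($ii$) with $r\ge2$ it is the single stripe which is transient. The proofs use only the orders of magnitude of the rates. They apply equally to heat bath rates, and to any fixed ratio of the attempt rates along and across the field.

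The order of limits should be kept in mind. The theorem holds on arbitrarily large lattices, and (\ref{half}) gives a positive density of stripes when $\beta\to\infty$ is taken before the thermodynamic limit at fixed aspect ratio. However, the constants depend on the lattice size, and we have not estimated this dependence. The results therefore do not conflict with the simulations of Ref.~\cite{LKM} at $\beta=2$. Nor do they settle the conjecture of Ref.~\cite{ZSS}, in which the size diverges at fixed temperature.

A strong field is essential. If $E$ is held fixed as $\beta\to\infty$, the rates (\ref{rate}) stay within constant factors of the equilibrium ones. By the spanning tree formula for the steady state \cite{FW} so do the weights, which then concentrate on the minima of the energy. It remains open at which values of $E/\beta$ below $3$ the multi-stripe states take over.

\begin{thebibliography}{99}
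\bibitem{KLS} S. Katz, J. L. Lebowitz, and H. Spohn, Phys. Rev. B {\bf 28}, 1655 (1983); J. Stat. Phys. {\bf 34}, 497 (1984).
\bibitem{SZ} B. Schmittmann and R. K. P. Zia, in {\em Phase Transitions and Critical Phenomena}, Vol. 17, edited by C. Domb and J. L. Lebowitz (Academic, London, 1995).
\bibitem{ZSS} R. K. P. Zia, L. B. Shaw, and B. Schmittmann, Physica A {\bf 279}, 60 (2000); cond-mat/9911035.
\bibitem{LKM} E. Levine, Y. Kafri, and D. Mukamel, Phys. Rev. E {\bf 64}, 026105 (2001); cond-mat/0101324.
\bibitem{HMGA} P. I. Hurtado, J. Marro, P. L. Garrido, and E. V. Albano, Phys. Rev. B {\bf 67}, 014206 (2003); cond-mat/0302243.
\bibitem{BS} H. van Beijeren and L. S. Schulman, Phys. Rev. Lett. {\bf 53}, 806 (1984).
\bibitem{KLSZ} J. Krug, J. L. Lebowitz, H. Spohn, and M. Q. Zhang, J. Stat. Phys. {\bf 44}, 535 (1986).
\bibitem{Kim} S. Kim, arXiv:2405.08488.
\bibitem{FW} M. I. Freidlin and A. D. Wentzell, {\em Random Perturbations of Dynamical Systems} (Springer, New York, 1984), Chap. 6.
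\bibitem{CKS} S. J. Cornell, K. Kaski, and R. B. Stinchcombe, Phys. Rev. B {\bf 44}, 12263 (1991).
\bibitem{BK} E. Ben-Naim and P. L. Krapivsky, J. Stat. Phys. {\bf 93}, 583 (1998); cond-mat/9803046.
\bibitem{KO} R. V. Kohn and F. Otto, Commun. Math. Phys. {\bf 229}, 375 (2002).
\bibitem{MNO} C. Maes, K. Neto\v{c}n\'y, and W. O'Kelly de Galway, J. Phys. A {\bf 47}, 035002 (2014); arXiv:1309.6184.
\end{thebibliography}

\end{document}
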